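\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DR}{\mathscr{D}_R}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{On the multiplicativity of the Brun spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H\"oning's theorem on the generalized Brun spectral
sequence for topological Hochschild homology, with its original hypotheses.
The main point is the Leibniz rule. We reduce it to an equation between maps
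from an $m$-connective module to an Eilenberg--Mac Lane module in degree $m$,
which can be checked on $\pi_m$. No coherent pairing of towers is constructed,
and no theorem on pairings of spectral sequences is used.
\end{abstract}

\maketitle

\section{Introduction}

Trace methods approach algebraic $K$-theory through topological Hochschild
homology, and so they call for ways of computing the latter. One of these is a
change-of-rings spectral sequence, found by Brun \cite{Brun} for discrete rings
and extended by H\"oning \cite{Ho1} to commutative $S$-algebras. It has been
applied to connective complex $K$-theory \cite{Ho1} and to the algebraic
$K$-theory of finite fields \cite{Ho2}. Such applications depend on its
multiplicative structure, which is also the hardest part of its construction.
The purpose of this paper is to simplify that construction.

\subsection*{The spectral sequence}

We reprove the main theorem of \cite{Ho1}.

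\begin{thm}[H\"oning]\label{main}
Suppose that $A$ is a cofibrant commutative $S$-algebra, that $B$ is a
connective cofibrant commutative $A$-algebra, and that $E$ is a ring spectrum.
\begin{enumerate}
\item There is a multiplicative spectral sequence
\[
E^2_{n,m}=\pi_n\THH\bigl(B;HE_m(B\wedge_AB)\bigr)
\Longrightarrow E_{n+m}\THH(A;B),
\]
and it converges strongly.
\item Assume in addition that $\pi_0B/p\pi_0B=\Fp$ as rings and that every
$E_m(B\wedge_AB)$ is an $\Fp$-vector space. Then there are isomorphisms
\[
E^2_{n,m}\cong E_m(B\wedge_AB)\otimes_{\Fp}\pi_n\THH(B;H\Fp),
\]
under which the product is
$(g\otimes t)(g'\otimes t')=(-1)^{|t||g'|}gg'\otimes tt'$.
\end{enumerate}
\end{thm}

As in \cite{Ho1}, a ring spectrum has only a unital product in the homotopy
category. Neither $A$ nor $E$ is assumed to be bounded below.

H\"oning identifies $\THH(A;B)$ with $(B\wedge_AB)\wedge_{B^e}B$, where
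$B^e=B\wedge_SB$, and filters the $B^e$-module $B$ by skeleta. For the Leibniz
rule she adapts Dugger's theory of products on relative homotopy groups
\cite{Du1}. This involves a boundary formula for products of oriented discs and
a suspension argument for low degrees. The $E^2$-page and its product then have
to be computed from the $E^1$-page.

One can instead use the Whitehead tower of the other factor, as Angelini-Knoll
and Chaminadour remark \cite[Section~3]{AKC}. This gives the $E^2$-page at
once. The established proof that a Whitehead tower has a multiplicative
spectral sequence consists of two theorems.
\begin{itemize}
\item The products of connective covers can be refined to a coherent pairing of
towers. Dugger does this for finite parts of the towers by an inductive
obstruction argument \cite[Section~4]{Du2}. Hedenlund shows that the Whitehead
tower is lax monoidal for the Day convolution \cite{Hed}.
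\item A coherent pairing of towers induces a pairing of spectral sequences. See
\cite[Theorem~6.1]{Du1} and \cite{Hed,HR}, and \cite{Kr,Wu} for recent
treatments.
\end{itemize}

We use the Whitehead tower, but we replace both theorems by the single
Lemma~\ref{leibniz}. To explain it, let $W_m$ be the $m$-connective cover of a
ring spectrum. The boundary of a product of classes of filtrations $a$ and $b$
on the page $E^{s+1}$ lies in the homology of
\[
U=(W_{a+s}\wedge W_b)\cup(W_a\wedge W_{b+s}).
\]
Both sides of the Leibniz rule are obtained from this boundary by mapping $U$
to an Eilenberg--Mac Lane module in degree $a+b+s$. Since $U$ is
$(a+b+s)$-connective, the two maps can be compared on $\pi_{a+b+s}U$. There
both are the multiplication of homotopy classes. Coherence would be a condition
on the intersection of the two pieces of $U$, and that intersection is too
highly connected to affect this group. The same comparison in the bottom degree
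also identifies the products on $E^2$ and $E^\infty$.

This reduction is the contribution of the paper; the objects that occur in it
are known. The change of rings is that of Brun and H\"oning. The products of
connective covers and of their layers in the homotopy category are the starting
point of \cite[Section~4]{Du2}, which is the closest earlier work. The union
$U$ and its two quotients are the classical means of computing the boundary of
a product; compare \cite{Du1,HR}. Checking a product page by page on
representatives goes back to Massey \cite{Mas} and Douady \cite{Dou}. Finally,
Lemma~\ref{leibniz} is an elementary counterpart of the fact that the
$k$-invariants of structured ring spectra are derivations \cite{Bas,DS}. None
of these results is assumed below.

\subsection*{Structure of the paper}

Section~\ref{prelim} lists the standard facts about modules that we need.
Section~\ref{ahsec} proves the Leibniz rule and constructs a multiplicative
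Atiyah--Hirzebruch spectral sequence. Section~\ref{brunsec} deduces
Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

We use the $S$-algebras and modules of \cite{EKMM}. Let $R$ be a connective
commutative $S$-algebra and let $\DR$ be its derived category. An undecorated
$\wedge$ is the derived smash product over $R$. An \emph{$R$-ring spectrum} is
an object of $\DR$ with a unital product. Accordingly, our rings need not be
associative.

Every morphism of $\DR$ is isomorphic to the inclusion of a subcomplex in a CW
$R$-module. The point-set smash product of two CW $R$-modules represents the
derived one, and its cells are the products of cells of the factors
\cite[Sections III.2, III.3 and III.7]{EKMM}. A module $X$ is
\emph{$m$-connective} if $\pi_jX=0$ for $j<m$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every $R$-module $G$ has an $m$-connective cover, that is, a map
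$W\to G$ from an $m$-connective module which is an isomorphism on $\pi_j$ for
$j\geq m$. Any map from an $m$-connective module to $G$ lifts uniquely to $W$
in $\DR$.
\item[(b)] Every $\pi_0R$-module $N$ has an Eilenberg--Mac Lane $R$-module
$HN$. If $X$ is $m$-connective, then $\pi_m$ gives an isomorphism
$\DR(X,\Sigma^mHN)\cong\Hom_{\pi_0R}(\pi_mX,N)$.
\item[(c)] If $X$ is $a$-connective and $Y$ is $b$-connective, then
$X\wedge Y$ is $(a+b)$-connective, and $g\otimes g'\mapsto g\wedge g'$ is an
isomorphism $\pi_aX\otimes_{\pi_0R}\pi_bY\cong\pi_{a+b}(X\wedge Y)$.
\end{enumerate}
\end{lem}

These are the usual properties of Postnikov truncation; see
\cite[Sections IV.3 and IV.4]{EKMM} or
\cite[Proposition 7.1.1.13 and Corollary 7.2.1.23]{Lur}. They come from the
fact that an $m$-connective module has a CW model with no cells below dimension
$m$, whose cells of dimensions $m$ and $m+1$ give a presentation of $\pi_m$.
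When we compare two maps by means of (b) and (c), we say that we
\emph{check in the bottom degree}.

Let $M$ be a connective $R$-ring spectrum and put
\[
h_q(X)=\pi_q(X\wedge M).
\]
This is a homology theory on $\DR$ which takes wedges to direct sums. By
Lemma~\ref{basic}(c), $h_q(X)=0$ if $X$ is $m$-connective and $q<m$. We denote
a map and its effect on $h_*$ by the same letter. The product of $M$ gives a
natural cross product $h_q(X)\otimes h_{q'}(Y)\to h_{q+q'}(X\wedge Y)$, and the
unit of $M$ gives classes $\iota_m\in h_m(S^m_R)$.

For a distinguished triangle $X'\to X\to X''\to S^1_R\wedge X'$ and
$x\in h_*(X'')$, we define $\partial x$ by requiring that the last map send $x$
to $\iota_1\times\partial x$. In the triangles obtained by smashing with a
module $Y$ on either side, we then have
\begin{equation}\label{sign}
\partial(x\times y)=\partial x\times y,\qquad
\partial(y\times x)=(-1)^{|y|}\,y\times\partial x
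\qquad (y\in h_*(Y)).
\end{equation}
The sign comes from moving $\iota_1$ past $y$.

A spectral sequence is \emph{multiplicative} if $E^2$ is a bigraded ring whose
product induces products on all later pages, including $E^\infty$, such that
\[
d^r(xy)=d^r(x)\,y+(-1)^{|x|}x\,d^r(y),
\]
and such that $E^\infty$ is the associated graded ring of a multiplicative
filtration of the abutment. Here $|x|$ is the total degree. \emph{Strong
convergence} means that the filtration is exhaustive, Hausdorff and complete,
with associated graded $E^\infty$ \cite{Boa}.

\section{Products in the Atiyah--Hirzebruch spectral sequence}\label{ahsec}

We keep $R$, $M$ and $h_*$ as above, and fix an arbitrary $R$-ring spectrum
$G$.

\subsection{A Leibniz rule for \texorpdfstring{$k$}{k}-invariants}

Let $W_m$ be the $m$-connective cover of $G$ and let $K_m=\Sigma^mH\pi_mG$. By
Lemma~\ref{basic} there are distinguished triangles
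\begin{equation}\label{tower}
W_{m+1}\xrightarrow{\ i\ }W_m\xrightarrow{\ \rho\ }K_m
\longrightarrow\Sigma W_{m+1},
\end{equation}
where $i$ is the map over $G$ and $\rho$ is the identity on $\pi_m$. The same
lemma gives unique maps
\[
\mu\colon W_a\wedge W_b\to W_{a+b},\qquad
\beta\colon K_a\wedge K_b\to K_{a+b}
\]
in $\DR$ such that $\mu$ lifts the product of $G$ and $\beta(g\wedge g')=gg'$
for $g\in\pi_aG$ and $g'\in\pi_bG$. Checking in the bottom degree, we find
\begin{equation}\label{mubeta}
\rho\mu=\beta(\rho\wedge\rho).
\end{equation}
For $e\in h_*(K_a)$ and $e'\in h_*(K_b)$ we write
$e\cdot e'=\beta(e\times e')$.

Fix $s\geq1$ and let $P_m$ be the cofiber of $i^s\colon W_{m+s}\to W_m$. It is
$m$-connective with $\pi_mP_m=\pi_mG$, and we also write
$\rho\colon P_m\to K_m$ for the map that is the identity on $\pi_m$. The
relevant $k$-invariant of $W_m$ induces the homomorphism
\[
k\colon h_q(P_m)\xrightarrow{\ \partial\ }h_{q-1}(W_{m+s})
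\xrightarrow{\ \rho\ }h_{q-1}(K_{m+s}).
\]

\begin{lem}\label{leibniz}
For homogeneous classes $x\in h_*(P_a)$ and $y\in h_*(P_b)$ there is a class
$z\in h_{|x|+|y|}(P_{a+b})$ with
\[
\rho z=\rho x\cdot\rho y\qquad\text{and}\qquad
kz=kx\cdot\rho y+(-1)^{|x|}\rho x\cdot ky.
\]
\end{lem}

\begin{proof}
Put $c=a+b$. Represent $W_{a+s}\to W_a$ and $W_{b+s}\to W_b$, independently of
each other, by inclusions of CW modules, and let
\[
U=(W_{a+s}\wedge W_b)\cup(W_a\wedge W_{b+s})\subseteq W_a\wedge W_b.
\]
The quotient by $U$ is $P_a\wedge P_b$. The two pieces of $U$ are
$(c+s)$-connective, and their intersection $W_{a+s}\wedge W_{b+s}$ is
$(c+2s)$-connective. By the Mayer--Vietoris sequence and Lemma~\ref{basic}(c),
the module $U$ is $(c+s)$-connective and $\pi_{c+s}U$ is generated by the
classes
\begin{equation}\label{gens}
g\wedge g'\quad\text{with}\quad
(g,g')\in\pi_{a+s}G\times\pi_bG\quad\text{or}\quad
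(g,g')\in\pi_aG\times\pi_{b+s}G.
\end{equation}
In particular $\mu|_U$ lifts to the $(c+s)$-connective cover $W_{c+s}$ of
$W_c$. Call the lift $\nu$, and complete it to a morphism of triangles in
$\DR$:
\[
\begin{tikzcd}
U \ar{r}\ar{d}{\nu} & W_a\wedge W_b \ar{r}\ar{d}{\mu}
 & P_a\wedge P_b \ar{r}\ar{d}{\bar\mu} & \Sigma U \ar{d}{\Sigma\nu}\\
W_{c+s}\ar{r} & W_c\ar{r} & P_c\ar{r} & \Sigma W_{c+s}.
\end{tikzcd}
\]
Set $z=\bar\mu(x\times y)$. By the middle square, $\bar\mu$ is the
multiplication $\pi_aG\otimes_{\pi_0R}\pi_bG\to\pi_cG$ in the bottom degree.
Hence $\rho\bar\mu=\beta(\rho\wedge\rho)$, and so $\rho z=\rho x\cdot\rho y$.
By the right square,
\[
kz=\rho\nu(w),\qquad\text{where } w=\partial(x\times y)\in h_*(U).
\]

Let $u\colon U\to W_{a+s}\wedge P_b$ collapse the second piece of $U$, and let
$v\colon U\to P_a\wedge W_{b+s}$ collapse the first. We claim that
\begin{equation}\label{key}
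\rho\nu=\beta(\rho\wedge\rho)\,u+\beta(\rho\wedge\rho)\,v
\qquad\text{in }\DR(U,K_{c+s}).
\end{equation}
By Lemma~\ref{basic}(b) it suffices to evaluate on the generators \eqref{gens}.
The left side sends each $g\wedge g'$ to $gg'$. On the right side, one summand
sends it to $gg'$, and the other sends it to zero because it collapses the
piece that $g\wedge g'$ comes from. This proves \eqref{key}.

The maps $u$ and $v$ are the restrictions of the maps of pairs
\[
(W_a\wedge P_b,\ W_{a+s}\wedge P_b)\longleftarrow(W_a\wedge W_b,\ U)
\longrightarrow(P_a\wedge W_b,\ P_a\wedge W_{b+s}),
\]
both of which induce the identity on the quotient $P_a\wedge P_b$. Naturality
of $\partial$ and \eqref{sign} therefore give $u(w)=\partial x\times y$ and
$v(w)=(-1)^{|x|}x\times\partial y$. Applying \eqref{key} to $w$ yields the
formula for $kz$.
\end{proof}

\subsection{The spectral sequence of the Whitehead tower}

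\begin{thm}\label{AH}
There is a strongly convergent, multiplicative spectral sequence
\[
E^2_{n,m}=h_{n+m}(K_m)\cong\pi_n(H\pi_mG\wedge M)
\Longrightarrow\pi_{n+m}(G\wedge M),
\]
whose product on $E^2$ is $e\cdot e'=\beta(e\times e')$.
\end{thm}

\begin{proof}
Applying $h_*$ to \eqref{tower} gives an exact couple. We number its pages from
$r=2$, so that $E^r=\cZ^r/\cB^r$ with
\[
\cZ^r=\partial^{-1}(\im i^{r-2}),\qquad \cB^r=\rho(\ker i^{r-2}).
\]
The differential $d^r\colon E^r_{n,m}\to E^r_{n-r,m+r-1}$ is given by
$d^r[e]=[\rho w]$ whenever $\partial e=i^{r-2}w$. As for any exact couple, its
kernel is $\cZ^{r+1}/\cB^r$ and its image is $\cB^{r+1}/\cB^r$. Put
$\cZ^\infty=\bigcap_r\cZ^r$, $\cB^\infty=\bigcup_r\cB^r$ and
$E^\infty=\cZ^\infty/\cB^\infty$.

\emph{Convergence.} Let $F^m$ and $N_m$ be the image and the kernel of
$h_*(W_m)\to h_*(G)$. The telescope of $W_0\to W_{-1}\to\cdots$ maps to $G$ by
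an isomorphism on homotopy groups, so
$h_*(G)=\colim_{m\to-\infty}h_*(W_m)$. Hence the filtration $(F^m)$ is
exhaustive, and $\cB^\infty=\rho N_m$ in $h_*(K_m)$. Moreover, $h_q(W_m)=0$ for
$m>q$. Hence the filtration reaches zero in each degree, so it is Hausdorff and
complete, and $\cZ^\infty=\ker\partial=\rho\,h_*(W_m)$ in $h_*(K_m)$. Since
$\ker\rho=\im i$, we obtain isomorphisms
\begin{equation}\label{conv}
F^m/F^{m+1}\xleftarrow{\ \cong\ }
\frac{h_*(W_m)}{N_m+i\,h_*(W_{m+1})}
\xrightarrow[\ \rho\ ]{\ \cong\ }E^\infty_{*,m}.
\end{equation}
Thus the spectral sequence converges strongly.

\emph{Differentials.} Fix $r\geq2$ and take $s=r-1$ in the definition of $P_m$
and $k$. We claim that
\begin{equation}\label{diff}
\cZ^r_{*,m}=\rho\,h_*(P_m)\qquad\text{and}\qquad
d^r[\rho x]=[kx]\quad\text{for }x\in h_*(P_m).
\end{equation}
The map $i^{s-1}\colon W_{m+s}\to W_{m+1}$ and the identity of $W_m$ extend to
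a morphism from the triangle defining $P_m$ to \eqref{tower}. Its third
component is the identity on $\pi_m$, so it is $\rho$. Therefore
$\partial\rho x=i^{s-1}\partial x$, which shows that $\rho x\in\cZ^r$ and
$d^r[\rho x]=[kx]$. Conversely, let $e\in h_*(K_m)$ satisfy
$\partial e=i^{s-1}w$. Then $i^sw=0$, so $w=\partial x$ for some
$x\in h_*(P_m)$. Now $\partial(e-\rho x)=0$, so $e-\rho x$ comes from
$h_*(W_m)$, and hence from $h_*(P_m)$. This proves \eqref{diff}.

\emph{Products.} The units of $G$ and $M$ give a class in $h_0(W_0)$. Its image
under $\rho$ lies in $\cZ^\infty$, and it is a unit for $E^2$ because the unit
laws for $\beta$ hold in the bottom degree. We show by induction that $\cZ^r$
is a subring of $E^2$ in which $\cB^r$ is a two-sided ideal. For $r=2$ we have
$\cZ^2=E^2$ and $\cB^2=0$. If the statement holds for $r$, then $E^r$ is a
ring, and \eqref{diff} and Lemma~\ref{leibniz} say that $d^r$ satisfies the
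Leibniz rule. So $\ker d^r$ is a subring in which $\im d^r$ is a two-sided
ideal. This is the statement for $r+1$. The statement for $r=\infty$ follows by
taking the intersection and the union.

Finally, $\mu$ lifts the product of $G$. So $F^aF^b\subseteq F^{a+b}$, and the
product of the classes represented by $x\in h_*(W_a)$ and $y\in h_*(W_b)$ is
represented by $\mu(x\times y)$. By \eqref{mubeta} we have
$\rho\mu(x\times y)=\rho x\cdot\rho y$. Hence the isomorphisms \eqref{conv}
preserve products.
\end{proof}

\begin{rmk}
If $G$ and $M$ are associative, or commutative, then all pages are associative,
or graded commutative. Indeed, the corresponding law for $\beta$ can be checked
in the bottom degree, and every page is a subquotient of the ring $E^2$.
\end{rmk}

\section{The Brun spectral sequence}\label{brunsec}

Let $A$, $B$ and $E$ be as in Theorem~\ref{main}, and write $A^e=A\wedge_SA$
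and $B^e=B\wedge_SB$. As in the construction in \cite[Section~4]{Ho1},
topological Hochschild homology with coefficients in an $A^e$-module $X$ is the
derived smash product
\[
\THH(A;X)=X\wedge_{A^e}A.
\]
If $X$ is an $A^e$-ring spectrum, the product on $\THH(A;X)$ is taken factor by
factor.

We recall one fact about commutative algebras. If $T$ is a cofibrant
commutative $S$-algebra, the coproduct of two cofibrant commutative
$T$-algebras is their smash product over $T$, and it represents the derived
smash product
\cite[Proposition VII.1.6, Theorems VII.6.5 and VII.6.7]{EKMM}. Consequently,
the underlying ring spectrum of a homotopy pushout of commutative $S$-algebras
is the derived smash product. In particular, the point-set and derived meanings
of $A^e$, $B^e$ and $B\wedge_AB$ agree.

\begin{lem}\label{change}
The ring spectra $\THH(A;B)$ and $(B\wedge_AB)\wedge_{B^e}B$ are isomorphic.
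\end{lem}

\begin{proof}
Consider the following diagram of commutative $S$-algebras, in which the right
square is defined as a homotopy pushout:
\[
\begin{tikzcd}
A^e\ar{r}\ar{d} & B^e\ar{r}\ar{d} & B\ar{d}\\
A\ar{r} & B\wedge_AB\ar{r} & (B\wedge_AB)\wedge_{B^e}B.
\end{tikzcd}
\]
The left square is a pushout, since a map out of $B\wedge_AB$ is a pair of maps
out of $B$ that agree on $A$. It is a homotopy pushout, since $A^e$ and $A$ are
cofibrant and $A^e\to B^e$ is a coproduct of two cofibrations. So the outer
rectangle is a homotopy pushout, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $R=B^e$. By Lemma~\ref{basic}(c), applied over $S$, it is connective
with $\pi_0R=\pi_0B\otimes\pi_0B$. The functor
$-\wedge_SR\colon\mathscr{D}_S\to\DR$ is symmetric monoidal, so
\[
G=(E\wedge_SR)\wedge_R(B\wedge_AB)\cong E\wedge_S(B\wedge_AB)
\]
is an $R$-ring spectrum, and $\pi_mG=E_m(B\wedge_AB)$. Apply Theorem~\ref{AH}
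to $G$ and $M=B$. Its $E^2$-term is
\[
\pi_n(H\pi_mG\wedge_RB)=\pi_n\THH\bigl(B;HE_m(B\wedge_AB)\bigr).
\]
Its abutment is the ring $E_*\THH(A;B)$, because associativity of the smash
product and Lemma~\ref{change} give isomorphisms of ring spectra
\[
G\wedge_RB\cong E\wedge_S\bigl((B\wedge_AB)\wedge_RB\bigr)
\cong E\wedge_S\THH(A;B).
\]

(2) Now $\pi_0R/p=\Fp\otimes\Fp=\Fp$, and $\pi_0R$ acts on each $\pi_mG$
through this quotient. By Lemma~\ref{basic}, there is up to isomorphism just
one $R$-ring spectrum $H\Fp$ realizing the quotient, and
$h_*(H\Fp)=\pi_*\THH(B;H\Fp)$ as rings. For $g\in\pi_mG$ let
$f_g\colon S^m_R\wedge H\Fp\to K_m$ be the unique map that sends the standard
generator of $\pi_m$ to $g$. It depends additively on $g$, so we can define
\[
\kappa\colon\pi_mG\otimes_{\Fp}h_n(H\Fp)\longrightarrow h_{n+m}(K_m)=E^2_{n,m},
\qquad \kappa(g\otimes t)=f_g(\iota_m\times t).
\]
As $g$ runs through a basis of $\pi_mG$, the maps $f_g$ exhibit $K_m$ as a
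wedge of copies of $S^m_R\wedge H\Fp$. Hence $\kappa$ is an isomorphism.

For $g\in\pi_aG$ and $g'\in\pi_bG$, consider the square
\[
\begin{tikzcd}[column sep=large]
S^a_R\wedge H\Fp\wedge S^b_R\wedge H\Fp \ar{r}{f_g\wedge f_{g'}}\ar{d}
 & K_a\wedge K_b\ar{d}{\beta}\\
S^{a+b}_R\wedge H\Fp\ar{r}{f_{gg'}} & K_{a+b},
\end{tikzcd}
\]
whose left map interchanges the middle factors and multiplies. It commutes,
because both composites send the generator in the bottom degree to $gg'$.
Evaluating it on $\iota_a\times t\times\iota_b\times t'$ gives
\[
\kappa(g\otimes t)\cdot\kappa(g'\otimes t')
=(-1)^{|t|b}\,\kappa(gg'\otimes tt').\qedhere
\]
\end{proof}

\begin{rmk}
The construction is natural in $E$ and in $A\to B$. A map to data
$(E',A'\to B')$ gives $R\to R'$ and a map $G\to G'$ in $\DR$. Restriction along
$R\to R'$ preserves connective covers, so by Lemma~\ref{basic}(a) there are
unique lifts $W_m\to W'_m$, and they commute with $i$. They extend to morphisms
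of the triangles \eqref{tower}, in which $K_m\to K'_m$ is determined by
$\pi_mG\to\pi_mG'$. Together with the natural maps
$X\wedge_RB\to X\wedge_{R'}B'$ for $R'$-modules $X$, this gives a morphism of
exact couples. It induces the evident maps on $E^2$-pages and on abutments.
\end{rmk}

\end{document}
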